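# A short proof of the Kahle–Martinez-Figueroa theorem on random Borsuk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Martinez-Figueroa proved that the random Borsuk graph on $S^d$ starts to need $d+2$ colours when $\varepsilon$ is of order $(\log n/n)^{2/d}$. We prove this in about a page, with better constants on both sides in every dimension. The main new ingredient is a colouring by coordinates that is proper outside one small cube-shaped patch.

## 1. Introduction

Fix $d\ge1$. The *Borsuk graph* has as vertices the points of the unit sphere $S^d\subset\mathbb R^{d+1}$, with $x$ and $y$ adjacent when $|x-y|>2-\varepsilon$. The *random Borsuk graph* $G=\mathrm{Bor}^d(\varepsilon,n)$ is the subgraph induced by $n$ independent uniform points. We write a.a.s. for "with probability tending to 1 as $n\to\infty$".

### Known results

Inscribe a regular $(d+1)$-simplex in $S^d$, and let $\lambda_d<2$ be the diameter of the radial projection of a facet onto the sphere.

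**Theorem A** (Kahle and Martinez-Figueroa [3, Theorems 1.1–1.3]).

1. *If $0<\varepsilon<2-\lambda_d$ is fixed, then a.a.s. $\chi(G)=d+2$.*
2. *If $\varepsilon=C(\log n/n)^{2/d}$ with $C\ge\frac{64}{3}\big(\frac{3\pi^2}{4}\big)^{1/d}$, then a.a.s. $\chi(G)=d+2$.*
3. *If $\varepsilon=C(\log n/n)^{2/d}$ with $0<C<\frac{3(4-\lambda_d^2)}{64}\big(\frac{9}{4d^2}\big)^{1/d}$, then a.a.s. $\chi(G)\le d+1$.*

Martinez-Figueroa [4] extended the order of magnitude of this threshold to free actions of finite groups. Acitores Montero, Irlbeck, Müller and Stehlík [1] showed that $k$-colourability for $2\le k\le d$ is lost at constant average degree. Using Theorem A as an input, they also showed that for $d\ge2$ the threshold for $(d+1)$-colourability is sharp along a set of $n$ of density one. The simplest previous proof of Theorem A that I know of is the original one.

### What is new

Let $A$ be the surface area of $S^d$, and let $V$ be the volume of the unit ball in $\mathbb R^d$.

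**Theorem 1.** *Let $\varepsilon=C(\log n/n)^{2/d}$ with $C>0$ fixed.*

*(a) If $C>(A/V)^{2/d}$, then a.a.s. $\chi(G)=d+2$.*

*(b) If $C<A^{2/d}/16$, then a.a.s. $\chi(G)\le d+1$.*

Section 2 contains the whole proof. Section 3 compares constants and deduces all of Theorem A. For example, when $d=2$, Theorem A leaves every $C\in[0.04,58]$ undecided, while Theorem 1 leaves only $[\pi/4,4]$. Section 4 is an optional refinement that gives the exact threshold for $d=1$.

The simplifications are as follows. Numbering refers to the arXiv version of [3].

| Step | In [3] | Here |
|---|---|---|
| $d+1$ colours suffice outside a hole | A simplex colouring of a cap boundary, transported along meridians with distortion estimates (2.3, 3.4–3.6) | Colour by the first large coordinate |
| $d+2$ colours suffice as $\varepsilon\to0$ | The simplex colouring (2.3) | Give the hole its own colour |
| There is no large hole | A net, a bound on its size, explicit cap inequalities and a union bound (3.1, 3.3) | Markov's inequality for the uncovered area |
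| There is a small hole | A net, Poissonization and a Poisson tail bound (3.3, 3.7, 3.8) | Chebyshev's inequality for disjoint patches |

Beyond calculus and elementary probability, we use one classical result, as does [3]. See [5, Section 2.1] for it.

**Lyusternik–Shnirelman–Borsuk (LSB) theorem.** *If $S^d$ is covered by $d+1$ sets that are all open or all closed, then one of them contains two antipodal points.*

This input is unavoidable, because Theorem A implies it. Indeed, $d+1$ closed sets without antipodal pairs have diameters less than 2. If they covered the sphere, they would properly colour $G$ for all small $\varepsilon$.

**Credit.** Applying LSB to caps around the vertices is taken from [3]. Computing the expected measure of a random set by Fubini's theorem is a classical device in coverage problems [7], and the second-moment count of empty cells is standard. The constant in (a) matches the known asymptotics of the covering radius of random points (see [6]), which we do not use. The colouring in Lemma 2 is analogous to the usual colouring of Kneser graphs by least element (see [5, Section 3.3]). I have not seen it used for this problem. That the full Borsuk graph has chromatic number $d+2$ for small $\varepsilon$ goes back to Erdős and Hajnal [2].

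## 2. Proof of Theorem 1

Put $s=\sqrt\varepsilon$, so that $s^d=C^{d/2}\log n/n$. Write points as $x=(x_0,\dots,x_d)$, and let $e=(1,0,\dots,0)$. Define
$$
B(p,t)=\{x\in S^d:|x-p|<t\},\qquad
H=\{x\in S^d: x_0>0,\ -3s<x_i<s\text{ for }1\le i\le d\}.
$$
Let $\mu$ be the uniform probability measure on $S^d$, and put $m(t)=\mu(B(p,t))$.

In the coordinates $z=(x_1,\dots,x_d)$, the hemisphere $x_0>0$ has area element $dz/\sqrt{1-|z|^2}$. For small $t$ and $s$, the cap $B(e,t)$ becomes a ball of radius $t\sqrt{1-t^2/4}$, and $H$ becomes a cube of side $4s$. Hence, as $t,s\to0$,
$$
m(t)\sim Vt^d/A,\qquad \mu(H)\sim(4s)^d/A. \tag{1}
$$

**Lemma 2.** *If $\varepsilon\le1/(9d+1)$, then the Borsuk graph is $(d+2)$-colourable, and deleting $H$ makes it $(d+1)$-colourable.*

*Proof.* Colour $x$ with the least $i\in\{1,\dots,d\}$ such that $x_i\ge s$, or with $0$ if there is no such $i$. If $xy$ is an edge, then $|x+y|^2=4-|x-y|^2<4\varepsilon$, so
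$$
|x_i+y_i|<2s\qquad(0\le i\le d).
$$
Thus $x$ and $y$ cannot share a colour $i\ge1$.

Suppose both have colour $0$. For $i\ge1$ we get $s>x_i>-2s-y_i>-3s$, and likewise for $y_i$. Hence $x_0^2,y_0^2>1-9ds^2\ge s^2$. Since $|x_0+y_0|<2s$, the numbers $x_0$ and $y_0$ have opposite signs.

So every monochromatic edge has exactly one end in $H$. All of $H$ has colour $0$, so the colouring becomes proper if we delete $H$ or give it a new colour. ∎

**Proof of (a).** Lemma 2 gives $\chi(G)\le d+2$ for large $n$. Fix $\theta\in(0,1)$ such that $a:=\theta^dC^{d/2}V/A>1$. Let $W$ be the set of points of $S^d$ at distance at least $\theta s$ from every vertex of $G$.

Suppose that $G$ is properly coloured with $d+1$ colours. Let $U_j$ be the union of the caps $B(x,s)$ over the vertices $x$ of colour $j$. No $U_j$ contains an antipodal pair $\pm p$, because $|x-p|<s$ and $|y+p|<s$ imply
$$
|x-y|\ge\langle x-y,p\rangle=2-\tfrac12|x-p|^2-\tfrac12|y+p|^2>2-\varepsilon .
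$$
By LSB, some point $p$ lies in no $U_j$. The triangle inequality then gives $B(p,(1-\theta)s)\subseteq W$.

Each fixed point of the sphere lies in $W$ with probability $(1-m(\theta s))^n$, and $m(\theta s)\sim a\log n/n$ by (1). Markov's inequality and Fubini's theorem therefore give
$$
\mathbb P(\chi(G)\le d+1)\le\frac{\mathbb E\,\mu(W)}{m((1-\theta)s)}
=\frac{(1-m(\theta s))^n}{m((1-\theta)s)}=n^{1-a+o(1)}\to0. \qquad∎
$$

**Proof of (b).** By Lemma 2 and symmetry, it suffices to find a rotated copy of $H$ that contains no vertex of $G$. By (1), $q:=\mu(H)\sim b\log n/n$, where $b=4^dC^{d/2}/A<1$.

For $x\in H$ we have $|x-e|^2=2(1-x_0)\le2(1-x_0^2)<18ds^2$. So $H\subseteq B(e,r)$ with $r=5s\sqrt d$. Lift the points of the grid $2r\mathbb Z^d$ in the unit ball vertically to the upper hemisphere. This gives $N=\Theta(s^{-d})=n^{1+o(1)}$ points at mutual distance at least $2r$. Rotating $e$ to each of them gives $N$ disjoint copies of $H$.

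Let $Z$ count the empty copies. Each copy is empty with probability $(1-q)^n$. Any two are both empty with probability $(1-2q)^n\le(1-q)^{2n}$. Hence $\operatorname{Var}Z\le\mathbb EZ$, and Chebyshev's inequality gives
$$
\mathbb P(Z=0)\le\frac1{\mathbb EZ}=\frac1{N(1-q)^n}=n^{b-1+o(1)}\to0. \qquad∎
$$

## 3. Theorem 1 implies Theorem A

**Part 1.** If $\varepsilon\le2-\lambda_d$, the $d+2$ projected facets are independent sets covering the sphere, so $\chi(G)\le d+2$. Increasing $\varepsilon$ only adds edges. Thus, for any fixed $C>(A/V)^{2/d}$, Theorem 1(a) gives $\chi(G)=d+2$ a.a.s. whenever
$$
C(\log n/n)^{2/d}\le\varepsilon(n)\le2-\lambda_d
$$
for all large $n$. This includes every fixed $\varepsilon\in(0,2-\lambda_d)$.

**Part 2.** We have $A=dV\int_0^\pi\sin^{d-1}t\,dt\le\pi dV\le\pi^dV$. Therefore
$$
(A/V)^{2/d}\le\pi^2<\frac{64}3\Big(\frac{3\pi^2}4\Big)^{1/d},
$$
and Theorem 1(a) applies.

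**Part 3.** We first bound $\lambda_d$. The vertices of the simplex have pairwise inner product $-1/(d+1)$. Split the $d+1$ vertices of a facet into two groups of sizes $k,l\ge d/2$, with sums $u$ and $v$. Then
$$
|u|^2=\frac{k(l+1)}{d+1},\qquad |v|^2=\frac{l(k+1)}{d+1},\qquad \langle u,v\rangle=-\frac{kl}{d+1}.
$$
Both $u/|u|$ and $v/|v|$ lie in the projected facet, so
$$
\lambda_d^2\ge2+2\sqrt{\frac k{k+1}\cdot\frac l{l+1}}\ge2+\frac{2d}{d+2}=4-\frac4{d+2}.
$$
Each hemisphere projects onto the unit $d$-ball, which contains a cube of side $2/\sqrt d$. Hence $A\ge2(2/\sqrt d)^d$, and
$$
\frac{3(4-\lambda_d^2)}{64}\Big(\frac9{4d^2}\Big)^{1/d}
\le\frac{3}{16(d+2)}\Big(\frac94\Big)^{1/d}
<\frac{4^{1/d}}{4d}\le\frac{A^{2/d}}{16}.
$$
So Theorem 1(b) applies. ∎

**Remark.** In the arXiv version of [3], the constant in part 2 is derived from Lemma 3.1(3), which asserts that $m(t)\ge\frac1\pi(\sqrt3/2)^{d-1}t^d$ for $0<t<1$. That inequality fails for $d=2$, where $m(t)=t^2/4$. The argument above shows that part 2 is nevertheless true as stated.

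## 4. A refinement, and the exact threshold on the circle

Nothing above depends on this section. For $d=1$, Theorem 4.1 of [3] states without proof that a.a.s. $\chi(G)\le2$ if $C<\pi^2/4$, and a.a.s. $\chi(G)=3$ if $C\ge9\pi^2/4$. Here $A=2\pi$ and $V=2$, so Theorem 1 already proves this. Looking at two antipodal points together closes the remaining gap.

**Proposition 3.** *Theorem 1(a) holds for every $C>(A/(2V))^{2/d}$. In particular, for $d=1$ the graph $G$ is a.a.s. bipartite if $C<\pi^2/4$, and a.a.s. has chromatic number 3 if $C>\pi^2/4$.*

*Proof.* Again $\chi(G)\le d+2$ for large $n$ by Lemma 2. Fix a positive integer $M$ so large that
$$
a:=\frac{2V}{A}\,C^{d/2}\Big(\frac M{M+3}\Big)^d>1,
$$
and put $h=\sqrt{4\varepsilon-\varepsilon^2}/(M+3)\sim2s/(M+3)$. Let $W$ be the set of $w\in S^d$ such that, for some $j\in\{0,\dots,M\}$, neither $B(w,jh)$ nor $B(-w,(M-j)h)$ contains a vertex.

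For large $n$ these two caps are disjoint. By (1) and the inequality $j^d+(M-j)^d\ge2(M/2)^d$, their total measure is at least $(a+o(1))\log n/n$. Hence $\mathbb E\,\mu(W)\le(M+1)n^{-a+o(1)}$.

Suppose that $G$ is properly $(d+1)$-coloured, and let $D(w)$ be the distance from $w$ to the vertex set. For each colour, take the closed set of points that have a nearest vertex of that colour. These sets cover $S^d$. By LSB, some antipodal points $p,-p$ have nearest vertices $x,y$ of the same colour. Then $|x-y|\le2-\varepsilon$, so
$$
D(p)+D(-p)\ge|x+y|\ge\sqrt{4\varepsilon-\varepsilon^2}=(M+3)h.
$$
Every $w\in B(p,h)$ therefore satisfies $D(w)+D(-w)>(M+1)h$. It follows that $\lfloor D(w)/h\rfloor+\lfloor D(-w)/h\rfloor\ge M$, so $w\in W$. By Markov's inequality,
$$
\mathbb P(\chi(G)\le d+1)\le\frac{\mathbb E\,\mu(W)}{m(h)}\le n^{1-a+o(1)}\to0.
$$
For $d=1$, both $(A/(2V))^2$ and the constant $A^2/16$ of Theorem 1(b) equal $\pi^2/4$. ∎

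For $d\ge2$ we do not determine the exact constant.
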